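\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Morrey quasiconvexity in $L^\infty$]{Morrey quasiconvexity in $L^\infty$ cannot be tested with periodic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
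We study which conditions of Morrey type make the functional
\[
u\mapsto \esssup_\Omega f(\nabla u)
\]
weakly$^*$ lower semicontinuous. We construct a smooth coercive $f$ which satisfies the $L^\infty$ version of Morrey's inequality for all periodic test maps, but whose functional is not lower semicontinuous. This answers two questions of Ribeiro and Zappale on the notions introduced by Barron, Jensen and Wang. Semicontinuity fails along oscillations that follow an aperiodic tiling.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^n$ be bounded and open, and let $Q=(0,1)^n$. For continuous $F:\R^{m\times n}\to\R$, the \emph{integral} functional $\int_\Omega F(\nabla u)$ is sequentially weakly$^*$ lower semicontinuous on $W^{1,\infty}(\Omega,\R^m)$ if and only if
\begin{equation}\label{eq:morrey}
F(\xi)\le\int_Q F(\xi+\nabla\varphi)
\end{equation}
for all matrices $\xi$ and all Lipschitz test maps $\varphi$; see \cite{Morrey,Dac}. It makes no difference whether $\varphi$ is required to vanish on $\partial Q$ or to be periodic.

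For the \emph{supremal} functional
\[
E_f(u):=\esssup_{\Omega} f(\nabla u)
\]
the counterpart of \eqref{eq:morrey} is
\begin{equation}\label{eq:test}
f(\xi)\le \esssup f(\xi+\nabla\varphi),
\end{equation}
and three versions of it are in use \cite{BJW,AP,RZ23}. The function $f$ is called
\begin{itemize}
\item \emph{weak Morrey quasiconvex} if \eqref{eq:test} holds for all $\xi$ and all $\varphi\in W^{1,\infty}_0(Q,\R^m)$;
\item \emph{periodic-weak Morrey quasiconvex} if \eqref{eq:test} holds for all $\xi$ and all periodic Lipschitz maps $\varphi:\R^n\to\R^m$;
\item \emph{strong Morrey quasiconvex} if for all $\xi$ and all $\eps,M>0$ there is $\delta>0$ such that \eqref{eq:test} holds up to the error $\eps$ whenever $|\nabla\varphi|\le M$ in $Q$ and $|\varphi|\le\delta$ on $\partial Q$.
\end{itemize}
Throughout, periodic means periodic with respect to an arbitrary lattice of full rank. The third property implies the second, and the second implies the first. Barron, Jensen and Wang \cite{BJW} proved that the strong notion characterizes the lower semicontinuity of $E_f$.

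One would like to replace it by one of the two simpler conditions, as in Morrey's theorem. Tran \cite{Tran} showed that the weak notion does not suffice in general, and Ribeiro and Zappale \cite{RZ14,RZ23} gave lower semicontinuous examples. For continuous $f$, on the other hand, the weak notion implies level convexity along rank-one lines, and it does suffice if $m=1$ or $n=1$ \cite{RZ14}. The following two questions are listed as open in \cite{RZ23}. Is every continuous weak Morrey quasiconvex function strong Morrey quasiconvex? Is every lower semicontinuous function which is periodic-weak Morrey quasiconvex in every cube strong Morrey quasiconvex? The case of coercive $f$, that is, $f(\xi)\to\infty$ as $|\xi|\to\infty$, is raised there as well.

Both answers are negative, even for smooth coercive functions.

\begin{theorem}\label{th:main}
Let $n\ge2$.
\begin{enumerate}
\item\label{it:per} For $m\ge9$ there is a coercive $f\in C^\infty(\R^{m\times n})$ which is periodic-weak Morrey quasiconvex but not strong Morrey quasiconvex. More precisely, there are smooth maps $u_j:\R^n\to\R^m$ with uniformly bounded gradients such that
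\begin{equation}\label{eq:failure}
u_j\to0\ \text{uniformly},\qquad f(\nabla u_j)\equiv0,\qquad f(0)\ge1 .
\end{equation}
In particular, $E_f$ is not sequentially weakly$^*$ lower semicontinuous.
\item\label{it:dir} For $m\ge6$ there is a coercive $f\in C^\infty(\R^{m\times n})$ which is weak Morrey quasiconvex but not periodic-weak Morrey quasiconvex.
\end{enumerate}
\end{theorem}

We do not claim that the bounds on $m$ are optimal, and the smaller values $m\ge2$ are not decided here.

The construction also applies to integrands that may take the value $+\infty$. Ball and Murat \cite{BM} asked whether, for continuous integrands of this kind, \eqref{eq:morrey} for all $\varphi\in W^{1,p}_0$ gives weak lower semicontinuity in $W^{1,p}$. Even periodic test maps are not enough, for any $1\le p\le\infty$.

\begin{corollary}\label{co:integral}
For $n\ge2$ and $m\ge9$ there is a continuous $F:\R^{m\times n}\to[0,\infty]$ such that $F(\xi)$ is at most the mean of $F(\xi+\nabla\varphi)$ for all $\xi$ and all periodic $\varphi\in W^{1,1}_{loc}(\R^n,\R^m)$, but $\int_\Omega F(\nabla u)$ is not sequentially weakly$^*$ lower semicontinuous on $W^{1,\infty}(\Omega,\R^m)$.
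\end{corollary}

Theorem \ref{th:main} is deduced from two statements about differential inclusions in the plane. Identify $\R^{6\times2}$ with $\C^{3\times2}$, write $e(s):=e^{2\pi is}$, and set
\begin{equation}\label{eq:W}
w(y):=\frac1{2\pi i}\begin{pmatrix}e(y_1)\\ e(y_2)\\ e(y_1+y_2)\end{pmatrix},\qquad
W(y):=\nabla w(y)=\begin{pmatrix}e(y_1)&0\\0&e(y_2)\\ e(y_1+y_2)&e(y_1+y_2)\end{pmatrix}.
\end{equation}
The torus $K:=W(\R^2)$ lies on the sphere of radius $2$. It is \v{S}ver\'ak's complex variant of his example \cite{Sverak}; see \cite[Section 4.7]{Muller}. For a matrix $\xi$ with at least six rows and two columns, $A(\xi)\in\C^{3\times2}$ denotes its upper left $6\times2$ block.

\begin{condition}\label{cond}
The function $g:\R^{d\times2}\to[0,\infty)$, $d\ge6$, is polyconvex and coercive, and
\begin{equation}\label{eq:zeros}
g(\xi)=0\quad\Longrightarrow\quad A(\xi)\in K\cup\{0\}.
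\end{equation}
Moreover, there is a smooth, bounded and Lipschitz map $u_*:\R^2\to\R^d$ with
\begin{equation}\label{eq:model}
g(\nabla u_*)\equiv0\qquad\text{and}\qquad A(\nabla u_*)\equiv W .
\end{equation}
\end{condition}

For such $g$ and small $t>0$, the set $\{g\le t\}$ splits into a part where $A$ is near $0$ and a part where $A$ is near $K$. We keep only the second one,
\[
\Sigma_t:=\{\xi\in\R^{d\times2}:\ g(\xi)\le t,\ |A(\xi)|\ge1\}.
\]
The maps $u_*(jx)/j$ have gradients in $\Sigma_t$ and converge to $0$, although $0\notin\Sigma_t$. The next two results say that test maps do not detect this.

\begin{theorem}\label{th:dirichlet}
For $d=6$ there is a function $g$ satisfying Condition \ref{cond}, with $u_*=w$, such that the following holds for all small $t>0$. If $\varphi\in W^{1,\infty}_0((0,1)^2,\R^6)$ and $\xi+\nabla\varphi\in\Sigma_t$ a.e., then $\xi\in\Sigma_t$.
\end{theorem}

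\begin{theorem}\label{th:periodic}
For $d=9$ there is a function $g$ satisfying Condition \ref{cond} such that the following holds for all small $t>0$. If $\varphi:\R^2\to\R^9$ is periodic and Lipschitz and $\xi+\nabla\varphi\in\Sigma_t$ a.e., then $\xi\in\Sigma_t$.
\end{theorem}

The proof has two steps. First, a periodic gradient which stays uniformly close to $K$ and has small mean draws a distorted copy of the grid $\Z^2$ on the whole plane. Second, three more rows write a Wang tile on each vertex of this grid and enforce the matching rules. If the tile set is aperiodic, this contradicts periodicity. The idea of using aperiodic tiles to exclude periodic minimizers is known from lattice models; see Radin \cite{Radin}.

Two examples show why simpler constructions do not survive the requirement that $f$ be continuous.

\begin{example}[Two wells, cf.\ \cite{RZ14}]
Let $f=0$ at two rank-one connected matrices and $f=1$ elsewhere. Their simple laminates destroy lower semicontinuity but cannot take affine boundary values, and $f$ is weak Morrey quasiconvex. Once the two matrices are replaced by neighborhoods, convex integration attains these boundary values \cite{MS}, and the obstruction disappears.
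\end{example}

\begin{example}[Irrational frequencies]
Let $\varphi(x)=\Psi(Tx)$, where $\Psi\in C^1(\R^N/\Z^N,\R^m)$ and $T\in\R^{N\times n}$ has dense image in the torus. If $T$ is replaced by a nearby rational matrix, then $\varphi$ becomes periodic and its gradient stays in a small neighborhood of the original range. Hence every continuous periodic-weak Morrey quasiconvex function satisfies \eqref{eq:test} for such quasiperiodic maps too.
\end{example}

\section{Preliminaries}
Matrices carry the Euclidean norm and the real scalar product, and $e_1,e_2$ is the standard basis of $\R^2$. A function on $\R^{m\times n}$ is \emph{polyconvex} if it is a convex function of the minors. Sums and maxima of polyconvex functions are polyconvex. We use two standard facts about a real-valued polyconvex $g$; see \cite{Dac}. First,
\begin{equation}\label{eq:jensen}
g(\xi)\le\text{mean of }g(\xi+\nabla\varphi)\qquad\text{for all periodic Lipschitz }\varphi .
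\end{equation}
Second, $\int_B g(\nabla u)$ is sequentially weakly$^*$ lower semicontinuous on $W^{1,\infty}(B)$ for every ball $B$. Maps in $W^{1,\infty}_0(Q)$ are always extended periodically. If $g$ satisfies Condition \ref{cond}, then compactness and \eqref{eq:zeros} give
\begin{equation}\label{eq:shrink}
\max_{\xi\in\Sigma_t}\dist(A(\xi),K)\to0\qquad\text{as }t\to0 .
\end{equation}

\begin{definition}[Wang tiles]
A set of Wang tiles is a finite set $\T$ with four color maps $\gamma_s:\T\to\R$, $s\in\{\pm e_1,\pm e_2\}$. A tiling is a map $k\mapsto\tau_k$ from $\Z^2$ to $\T$ such that
\[
\gamma_{e_i}(\tau_k)=\gamma_{-e_i}(\tau_{k+e_i})\qquad\text{for all }k\in\Z^2,\ i=1,2 .
\]
\end{definition}

\begin{proposition}[Berger \cite{Berger}, Robinson \cite{Robinson}]\label{pr:wang}
There is a set of Wang tiles which admits a tiling, and none of whose tilings is invariant under a nonzero translation of $\Z^2$.
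\end{proposition}

We also need that the plane is not quasiconformally equivalent to a proper subdomain.

\begin{proposition}[{\cite[Section 17]{Vaisala}}]\label{pr:qc}
Let $P:\R^2\to\R^2$ be injective and locally Lipschitz, with $|\nabla P|^2\le C\det\nabla P$ a.e.\ for some constant $C$. Then $P$ is onto.
\end{proposition}

For rows $a,b\in\C^2$ put $[a,b]:=a_1b_2-a_2b_1$. For $A\in\C^{3\times2}$ with rows $A_1,A_2,A_3$ define
\begin{equation}\label{eq:gstar}
\begin{split}
g_*(A):={}&|A_{12}|+|A_{21}|+|A_{31}-A_{32}|\\
&+\big|[A_1,A_2]-A_{31}\big|+\big|[A_3,\overline{A_2}]-A_{11}\big|+\big|[\overline{A_1},A_3]-A_{22}\big| .
\end{split}
\end{equation}
The brackets are linear combinations of real $2\times2$ minors, so $g_*$ is polyconvex. The first assertion below is the observation behind \v{S}ver\'ak's example.

\begin{lemma}\label{le:limits}
We have $\{g_*=0\}=K\cup\{0\}$. Moreover, let $U_j:\R^2\to\C^3$ be Lipschitz with $\|\dist(\nabla U_j,K)\|_{L^\infty}\to0$. Then, along a subsequence, either $\nabla U_j\to0$ weakly$^*$, or there are $\theta\in\R^2$ and $\lambda\in\R$ such that
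\[
\nabla U_j(x)\to W(\theta+\lambda x)\qquad\text{in }L^2_{loc}(\R^2).
\]
\end{lemma}
\begin{proof}
The equation $g_*(A)=0$ says that the rows of $A$ are $(a,0)$, $(0,b)$, $(c,c)$ with
\[
ab=c,\qquad c\bar b=a,\qquad \bar ac=b .
\]
If one of $a,b,c$ vanishes, all of them do. Otherwise the three equations are equivalent to $|a|=|b|=1$ and $c=ab$, that is, to $A\in K$.

Pass to a subsequence with $\nabla U_j\to\nabla U$ weakly$^*$. By lower semicontinuity, $g_*(\nabla U)=0$ a.e. The three components of $U$ therefore depend only on $x_1$, $x_2$ and $x_1+x_2$, respectively. Their derivatives satisfy
\[
a(x_1)b(x_2)=c(x_1+x_2),\qquad |a(x_1)|=|b(x_2)|\in\{0,1\}\qquad\text{for a.e. }x .
\]
Hence $|a|=|b|$ is constant. If the constant is $0$, then $\nabla U=0$.

Suppose it is $1$. Multiply the first identity by $\phi(x_2)$, where $\phi\in C_c^\infty(\R,\C)$ and $\int b\phi\ne0$, and integrate in $x_2$. This shows that $a$ is smooth, and in the same way $b$ is smooth. Applying $\partial_1-\partial_2$ gives $a'(x_1)/a(x_1)=b'(x_2)/b(x_2)$. Both sides equal a purely imaginary constant $2\pi i\lambda$, so $\nabla U(x)=W(\theta+\lambda x)$. The convergence is strong because $|\nabla U_j|\to2=|\nabla U|$ in $L^\infty$.
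\end{proof}

\section{Proofs of Theorem \ref{th:dirichlet} and Theorem \ref{th:periodic}}
Fix $\eta:=1/100$ and $D:=[-3,3]^2$. We consider pairs $c=(p,\rho)\in\R^2\times(0,\infty)$, consisting of a center and a scale, and write
\[
|c-c'|:=|p-p'|+|\rho-\rho'|,\qquad c\oplus k:=(p+\rho k,\rho)\quad\text{for }k\in\Z^2 .
\]
Let $U:\R^2\to\C^3$ be Lipschitz and $0<\delta<1$. We call $c$ a \emph{$\delta$-chart} of $U$ if
\[
\int_D|\nabla U(p+\rho y)-W(y)|\,dy\le\delta .
\]
Since $|W|=2$, every $\delta$-chart satisfies
\begin{equation}\label{eq:correlation}
\int_D\nabla U(p+\rho y)\cdot W(y)\,dy\ge144-2\delta,\qquad\text{whereas}\qquad\int_DW=0 .
\end{equation}
For $k\in I:=\{-1,0,1\}^2$, a \emph{$k$-neighbor} of a $\delta$-chart $c$ is a $\delta$-chart $c'$ with $|c'-c\oplus k|\le\eta\rho$. We write $c\sim c'$ if $c'$ is a $0$-neighbor of $c$.

\begin{proposition}\label{pr:grid}
For every sufficiently small $\delta>0$ there is $\eps\in(0,1/4)$ such that the following holds for all Lipschitz $U:\R^2\to\C^3$ with $\dist(\nabla U,K)\le\eps$ a.e.
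\begin{enumerate}
\item\label{it:action} The relation $\sim$ is an equivalence relation on the $\delta$-charts. There is an action $k\mapsto S_k$ of $\Z^2$ on its classes such that, for $k\in I$, every $\delta$-chart $c$ has a $k$-neighbor and all of these lie in $S_k[c]$. In particular,
\begin{equation}\label{eq:step}
|c'-c\oplus k|\le3\eta\rho\qquad\text{for all }k\in I,\ c'\in S_k[c].
\end{equation}
\item\label{it:cover} If $c$ is a $\delta$-chart and $c_k=(p_k,\rho_k)\in S_k[c]$ for $k\in\Z^2$, then the squares $p_k+\rho_k[-2,2]^2$ cover $\R^2$.
\item\label{it:exist} If $\nabla U$ is periodic and its mean has norm at most $1$, then $U$ or $x\mapsto-U(-x)$ has a $\delta$-chart.
\end{enumerate}
\end{proposition}

We split the proof into three lemmas. Consider the function
\[
(\theta,\lambda)\mapsto\int_{[-1,1]^2}|W(\theta+\lambda y)-W(y)|\,dy
\]
on $(\R^2/\Z^2)\times\R$. It is continuous and vanishes only at $(0,1)$. Its lower limit as $|\lambda|\to\infty$ is at least $8$, because then $W(\theta+\lambda\,\cdot)\to0$ weakly$^*$. Hence, for all small $\delta$,
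\begin{equation}\label{eq:delta}
\int_{[-1,1]^2}|W(\theta+\lambda y)-W(y)|\,dy\le3\delta
\quad\Longrightarrow\quad
\dist(\theta,\Z^2)+|\lambda-1|\le\frac\eta{10}.
\end{equation}
From now on $\delta\in(0,1)$ satisfies \eqref{eq:delta}.

\begin{lemma}\label{le:gap}
If $c,c'$ are $\delta$-charts and $|c-c'|\le10\eta\rho$, then $c\sim c'$.
\end{lemma}
\begin{proof}
Write $c'=(p+\rho\theta,\rho\lambda)$, so that $|\theta|+|\lambda-1|\le1/10$. In $L^1([-1,1]^2)$, the function $\nabla U(p'+\rho'y)$ is within $\delta$ of $W(y)$ and within $\delta/\lambda^2\le2\delta$ of $W(\theta+\lambda y)$. By \eqref{eq:delta}, $|\theta|+|\lambda-1|\le\eta/10$.
\end{proof}

In the next lemma the new chart has the same accuracy $\delta$ as the old one. This is why errors do not accumulate along the grid.

\begin{lemma}\label{le:continue}
There is $\eps>0$ such that, if $\dist(\nabla U,K)\le\eps$ a.e., then every $\delta$-chart of $U$ has a $k$-neighbor for every $k\in I$.
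\end{lemma}
\begin{proof}
Otherwise there are $k\in I$ and maps $U_j$ with $\|\dist(\nabla U_j,K)\|_{L^\infty}\to0$, each having a $\delta$-chart $(p_j,\rho_j)$ without a $k$-neighbor. Replacing $U_j$ by $U_j(p_j+\rho_j\,\cdot)/\rho_j$, we may assume that this chart is $(0,1)$.

By \eqref{eq:correlation}, the first alternative of Lemma \ref{le:limits} does not occur. Thus, along a subsequence,
\begin{equation}\label{eq:wave}
\nabla U_j\to W(\theta+\lambda\,\cdot)\ \text{ in }L^2_{loc},\qquad |\theta|+|\lambda-1|\le\frac\eta{10},
\end{equation}
where the bound follows from \eqref{eq:delta} after changing $\theta$ by an integer vector. Put $c':=((k-\theta)/\lambda,1/\lambda)$. Then $\nabla U_j(p'+\rho'y)\to W(k+y)=W(y)$ in $L^1(D)$, so $c'$ is a $\delta$-chart of $U_j$ for large $j$. Also
\[
|c'-(k,1)|\le\frac{|\theta|+(1+|k|)|\lambda-1|}{\lambda}\le\eta .
\]
Hence $c'$ is a $k$-neighbor, a contradiction.
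\end{proof}

\begin{lemma}\label{le:start}
There is $\eps>0$ for which Proposition \ref{pr:grid}(\ref{it:exist}) holds.
\end{lemma}
\begin{proof}
Suppose $U_j$ are counterexamples with $\dist(\nabla U_j,K)\le\eps_j$, where $\eps_j<1/4$ and $\eps_j\to0$. Fix a Lebesgue point $x_j$ of $\nabla U_j$. The norm of the mean of $\nabla U_j$ over $B(x_j,r)$ is continuous in $r$. Its limit is at least $2-\eps_j$ as $r\to0$ and at most $1$ as $r\to\infty$. After translating and rescaling, we may therefore assume that the mean of $\nabla U_j$ over $B(0,1)$ has norm $3/2$.

The limit in Lemma \ref{le:limits} has the same property, so it is $W(\theta+\lambda\,\cdot)$ with $\lambda\ne0$. Replacing $U_j(x)$ by $-U_j(-x)$ if necessary, we have $\lambda>0$. Then $(-\theta/\lambda,1/\lambda)$ is a $\delta$-chart of $U_j$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:grid}]
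Take $\eps<1/4$ as in Lemmas \ref{le:continue} and \ref{le:start}. Part (\ref{it:exist}) is then proved.

For (\ref{it:action}), let $k,l,k+l\in I$. Let $c'$ be an $l$-neighbor of $c$, let $c''$ be a $k$-neighbor of $c'$, and let $c'''$ be a $(k+l)$-neighbor of $c$. Since
\[
|c'\oplus k-c\oplus(k+l)|\le(1+|k|)\,|c'-c\oplus l|\le\tfrac52\eta\rho,
\]
we obtain
\[
|c''-c'''|\le\eta\rho'+\tfrac52\eta\rho+\eta\rho\le5\eta\rho\le10\eta\min\{\rho'',\rho'''\}.
\]
By Lemma \ref{le:gap}, $c''\sim c'''$ and $c'''\sim c''$.

The case $k=l=0$ shows that $\sim$ is symmetric and transitive. The case $l=0$ shows that the class of a $k$-neighbor of $c$ depends only on $[c]$. Such neighbors exist by Lemma \ref{le:continue}, and we call their class $S_k[c]$. The general case gives $S_kS_l=S_{k+l}$ whenever $k,l,k+l\in I$. Hence $S_{e_1}$ and $S_{e_2}$ are commuting bijections, and the action which they generate agrees with $S_k$ for $k\in I$. Every element of $S_k[c]$ is a $0$-neighbor of a $k$-neighbor of $c$, which gives \eqref{eq:step}.

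For (\ref{it:cover}), cut each square $k+[0,1]^2$ along a diagonal. Let $P:\R^2\to\R^2$ be affine on the resulting triangles, with $P(k)=p_k$. By \eqref{eq:step}, the map $P(y)-p_k-\rho_k(y-k)$ has norm at most $3\eta\rho_k$ at the four vertices of $k+[0,1]^2$. Therefore
\begin{equation}\label{eq:P}
P(k+[0,1]^2)\subset p_k+\rho_k[-2,2]^2,\qquad
|\nabla P-\rho_k\,\mathrm{Id}|\le9\eta\rho_k\quad\text{on }k+[0,1]^2 .
\end{equation}
Integrating along segments, we get $(P(y)-P(y'))\cdot(y-y')>0$ for $y\ne y'$, so $P$ is injective. By \eqref{eq:P} we also have $|\nabla P|^2\le4\det\nabla P$. Proposition \ref{pr:qc} shows that $P$ is onto, and the inclusion in \eqref{eq:P} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dirichlet}]
Let $g(A):=\max\{g_*(A),|A|-2\}$. By Lemma \ref{le:limits}, Condition \ref{cond} holds with $u_*=w$.

By the Arzel\`a--Ascoli theorem we can choose $\delta$ in Proposition \ref{pr:grid} so small that
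\begin{equation}\label{eq:osc}
\operatorname*{osc}_D\,(\tilde U-w)\le\frac1{10}\qquad\text{whenever }|\nabla\tilde U|\le3\text{ and }\int_D|\nabla\tilde U-W|\le\delta .
\end{equation}
Let $\eps$ be the corresponding number. By \eqref{eq:shrink}, for all small $t$ the set $\Sigma_t$ lies within distance $\eps$ of $K$.

Suppose that $U(x)=\xi x+\varphi(x)$ has its gradient in $\Sigma_t$, but $\xi\notin\Sigma_t$. Since $g(\xi)\le t$ by \eqref{eq:jensen}, we have $|\xi|<1$. The map $U$ is affine on the line $\{x_2=0\}$, and so is $-U(-x)$. By Proposition \ref{pr:grid} we may thus assume that $U$ has a $\delta$-chart $(p,\rho)$ with $0\in p+\rho[-2,2]^2$.

Then $\tilde U(y):=U(p+\rho y)/\rho$ is affine on a line $\{y_2=s\}$ with $|s|\le2$. Take second differences at the points $(-\frac12,s)$, $(0,s)$, $(\frac12,s)$. That of $\tilde U$ vanishes, while that of the first component of $w$ has modulus $2/\pi$. This contradicts \eqref{eq:osc}.
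\end{proof}

We turn to Theorem \ref{th:periodic}. Write
\[
\xi=(A,Z,\beta)\in\C^{3\times2}\times\R^{2\times2}\times\R^2,\qquad
u=(U,V,v):\R^2\to\C^3\times\R^2\times\R .
\]
Let $\T$ be the tile set from Proposition \ref{pr:wang}. We label its elements by distinct rotations, so that $\T\subset SO(2)$. The component $V$ will store a tile on a square, and $v$ will carry colors along bars which join adjacent squares. The square and the bars are
\[
O_0:=(-\tfrac14,\tfrac14)^2,\qquad
O_1:=(\tfrac18,\tfrac78)\times(-\tfrac1{16},\tfrac1{16}),\qquad
O_2:=(-\tfrac1{16},\tfrac1{16})\times(\tfrac18,\tfrac78),
\]
and their overlaps are
\[
O_{e_i}:=O_0\cap O_i,\qquad O_{-e_i}:=O_0\cap(O_i-e_i),\qquad i=1,2 .
\]
To these seven sets we attach the nonnegative polyconvex functions
\begin{align*}
h_0(Z,\beta)&:=|\det Z-1|+\dist(Z,\conv\T),\\
h_i(Z,\beta)&:=|\beta_i|,\\
h_{\pm e_i}(Z,\beta)&:=\dist\Big((Z,\beta),\ \conv\big\{(\tau,\gamma_{\pm e_i}(\tau)e_{3-i}):\ \tau\in\T\big\}\Big).
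\end{align*}
With $\alpha$ running through the seven indices, and with constants $L,R>0$, put
\begin{equation}\label{eq:g}
\begin{split}
g_\alpha(\xi)&:=h_\alpha(Z,\beta)+L\max_{z\in\overline{O_\alpha}}\big(A\cdot W(z)-4\big),\\
g(\xi)&:=\max\Big\{g_*(A),\ |\xi|-R,\ \max_\alpha g_\alpha(\xi)\Big\}.
\end{split}
\end{equation}
The last term of $g_\alpha$ is convex in $A$. Since $K$ lies on a sphere, this term switches the constraint $h_\alpha=0$ on and off:
\begin{equation}\label{eq:switch}
g_\alpha(W(y),Z,\beta)=h_\alpha(Z,\beta)-\frac L2\dist\big(W(y),W(\overline{O_\alpha})\big)^2 .
\end{equation}

\begin{lemma}\label{le:model}
If $L$ and $R$ are large, then $g$ satisfies Condition \ref{cond}.
\end{lemma}
\begin{proof}
The function $g$ is nonnegative, polyconvex and coercive, and \eqref{eq:zeros} follows from Lemma \ref{le:limits}. It remains to construct $u_*$.

The integer translates of $\overline{O_0}$ are pairwise disjoint. So are the integer translates of $\overline{O_1}$ and $\overline{O_2}$, taken together. Choose $\phi_0,\phi_1,\phi_2\in C_c^\infty(\R^2)$, with $\phi_i=1$ near $\overline{O_i}$, whose supports have the same disjointness properties. Take a tiling $(\tau_k)$ and define $u_*:=(w,V_*,v_*)$ by
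\begin{align*}
V_*(y)&:=\sum_{k\in\Z^2}\phi_0(y-k)\,\tau_k(y-k),\\
v_*(y)&:=\sum_{k\in\Z^2}\sum_{i=1}^2\phi_i(y-k)\,\gamma_{e_i}(\tau_k)\,(y-k)\cdot e_{3-i}.
\end{align*}
This map is smooth, bounded and Lipschitz. We have $\nabla V_*=\tau_k$ near $\overline{O_0}+k$, and
\[
\nabla v_*=\gamma_{e_i}(\tau_k)e_{3-i}=\gamma_{-e_i}(\tau_{k+e_i})e_{3-i}\qquad\text{near }\overline{O_i}+k .
\]
Hence there is $r>0$ such that, for every $\alpha$, the function $h_\alpha(\nabla V_*,\nabla v_*)$ vanishes within distance $r$ of $\overline{O_\alpha}+\Z^2$. At all other points it is bounded, and there the distance in \eqref{eq:switch} has a positive lower bound, because $W$ embeds $\R^2/\Z^2$. Thus $g_\alpha(\nabla u_*)\le0$ everywhere if $L$ is large. Taking $R\ge\|\nabla u_*\|_{L^\infty}$ gives \eqref{eq:model}.
\end{proof}

Fix such $L$ and $R$, and fix $\delta$ and $\eps$ from Proposition \ref{pr:grid}. Let $2\sigma$ be the least distance between two different elements of $\T$. Given $u$, we say that $c=(p,\rho)$ \emph{carries the tile} $\tau$ if the mean of $\nabla V$ over $B(p,\rho/8)$ has distance less than $\sigma$ from $\tau$. A pair carries at most one tile.

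\begin{lemma}\label{le:read}
For all small $t>0$ the following holds. Let $u:\R^2\to\R^9$ be Lipschitz with $\nabla u\in\Sigma_t$ a.e., and let $c$ be a $\delta$-chart of $U$. Then there are $\tau_0,\tau_{e_1},\tau_{e_2}\in\T$ with
\begin{equation}\label{eq:match}
\gamma_{e_i}(\tau_0)=\gamma_{-e_i}(\tau_{e_i}),\qquad i=1,2,
\end{equation}
such that, for $k\in\{0,e_1,e_2\}$, every $c'$ with $|c'-c\oplus k|\le3\eta\rho$ carries $\tau_k$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $u_j$ with $t_j\to0$. After rescaling, $c=(0,1)$ and $u_j(0)=0$. The gradients are uniformly bounded, so a subsequence converges locally uniformly to a map $u$. By lower semicontinuity, $g(\nabla u)=0$ a.e. By \eqref{eq:shrink} and the proof of Lemma \ref{le:continue}, we may also assume \eqref{eq:wave}.

The map $\tilde u(y):=\lambda u((y-\theta)/\lambda)$ satisfies $g(\nabla\tilde u)=0$ and $\nabla\tilde U=W$. Thus \eqref{eq:switch} gives
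\[
h_\alpha(\nabla\tilde V,\nabla\tilde v)=0\qquad\text{a.e.\ in }O_\alpha+\Z^2,\quad\text{for every }\alpha .
\]
We use these constraints in turn.

A convex combination of planar rotations has determinant $1$ only if all rotations with positive weight coincide. So $h_0=0$ means that $\nabla\tilde V\in\T$ a.e.\ in $O_0+k$. On this square $\tilde V$ is holomorphic and its derivative takes finitely many values. Hence $\nabla\tilde V$ equals a constant $\tau_k\in\T$ there.

Since $\tau_k$ is an extreme point of $\conv\T$, the constraint $h_{\pm e_i}=0$ gives
\[
\partial_{3-i}\tilde v=\gamma_{\pm e_i}(\tau_k)\qquad\text{a.e.\ in }O_{\pm e_i}+k .
\]
Finally, $h_i=0$ says that on the bar $O_i$ the function $\tilde v$ depends only on $y_{3-i}$. The sets $O_{e_i}$ and $O_{-e_i}+e_i$ are the two ends of this bar, and both have its full width. This proves \eqref{eq:match}.

Let $k\in\{0,e_1,e_2\}$ and $|c'-(k,1)|\le3\eta$. Then $B(p',\rho'/8)\subset B(k,1/5)$, and $x\mapsto\theta+\lambda x$ maps the latter ball into $O_0+k$. So $\nabla V=\tau_k$ on $B(p',\rho'/8)$. By the divergence theorem and locally uniform convergence, the mean of $\nabla V_j$ over $B(p',\rho'/8)$ tends to $\tau_k$, uniformly in $c'$. Hence $u_j$ is not a counterexample for large $j$.
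\end{proof}

\begin{proof}[Proof of Theorem \ref{th:periodic}]
Let $g$ be given by \eqref{eq:g}. Let $t$ be so small that Lemma \ref{le:read} applies and $\dist(A,K)\le\eps$ on $\Sigma_t$. Suppose that $\varphi$ is periodic with respect to a lattice $\Lambda$, that $u(x)=\xi x+\varphi(x)$ has its gradient in $\Sigma_t$, and that $\xi\notin\Sigma_t$. By \eqref{eq:jensen} we have $g(\xi)\le t$, so $|A(\xi)|<1$.

After replacing $u(x)$ by $-u(-x)$ if necessary, Proposition \ref{pr:grid} gives a $\delta$-chart $c$ of $U$. By Lemma \ref{le:read} and \eqref{eq:step}, all $\delta$-charts in one class carry the same tile, and the tiles $\tau_k$ carried by the classes $S_k[c]$ form a tiling. We show that this tiling has a nonzero period.

Choose $c_k=(p_k,\rho_k)\in S_k[c]$ and a Lebesgue point $x_0$ of $\nabla U$. The squares $p_k+\rho_k[-2,2]^2$ cover the unbounded set $x_0+\Lambda$. So there are pairwise distinct $k_j\in\Z^2$ and vectors $\ell_j\in\Lambda$ such that the $\delta$-charts
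\[
c_j'=(p_j',\rho_j'):=(p_{k_j}-\ell_j,\rho_{k_j})\qquad\text{satisfy}\qquad x_0\in p_j'+\rho_j'[-2,2]^2 .
\]
If $\rho_j'\to0$ along a subsequence, then $\nabla U(p_j'+\rho_j'\,\cdot)$ tends to the constant $\nabla U(x_0)$ in $L^1(D)$. If $\rho_j'\to\infty$, then it tends weakly$^*$ to the constant $A(\xi)$, since $\varphi$ is bounded. Both contradict \eqref{eq:correlation}. Thus the $c_j'$ stay in a compact subset of $\R^2\times(0,\infty)$, and there are $i\ne j$ with $c_i'\sim c_j'$.

Translation of centers by an element of $\Lambda$ preserves $\delta$-charts, neighbors and tiles, so it commutes with the action $S$. For every $k\in\Z^2$, the class $S_k[c_i']=S_k[c_j']$ therefore carries both $\tau_{k_i+k}$ and $\tau_{k_j+k}$. Hence the tiling is invariant under translation by $k_i-k_j\ne0$, contrary to Proposition \ref{pr:wang}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
We treat both parts together. For part (\ref{it:per}), let $d=9$, let $g$ come from Theorem \ref{th:periodic}, and call $\varphi:\R^n\to\R^m$ \emph{admissible} if it is periodic and Lipschitz. For part (\ref{it:dir}), let $d=6$, let $g$ come from Theorem \ref{th:dirichlet}, and call $\varphi$ admissible if $\varphi\in W_0^{1,\infty}(Q,\R^m)$.

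Fix $t\in(0,1)$ so small that the relevant theorem applies and $|A|\ge3/2$ on $\Sigma_t$. Let $R:=\|\nabla u_*\|_{L^\infty}$ and $s:=t/2$. For $\xi\in\R^{m\times n}$ let $\xi'$ be the upper left $d\times2$ block, and set
\[
G(\xi):=\max\{g(\xi'),|\xi|-R\},\qquad \Sigma:=\{\xi:\ G(\xi)\le s,\ |A(\xi)|\ge1\}.
\]
Then $G$ is polyconvex, $\Sigma$ is compact, and $|A|\ge3/2$ on $\Sigma$. The maps
\begin{equation}\label{eq:uj}
u_j(x):=\frac1j\big(u_*(jx_1,jx_2),0\big)\in\R^d\times\R^{m-d}
\end{equation}
tend to $0$ uniformly, and they satisfy $|\nabla u_j|\le R$, $G(\nabla u_j)=0$ and $|A(\nabla u_j)|=2$.

\begin{proposition}\label{pr:slice}
If $\varphi$ is admissible and $\xi+\nabla\varphi\in\Sigma$ a.e., then $\xi\in\Sigma$.
\end{proposition}
\begin{proof}
By \eqref{eq:jensen} we have $G(\xi)\le s$, so it remains to show $|A(\xi)|\ge1$. In the case of zero boundary values, apply Theorem \ref{th:dirichlet} to the first $d$ components of $\varphi(\cdot,\cdot,x_3,\dots,x_n)$, for a typical choice of $x_3,\dots,x_n$.

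Now let $\varphi$ be periodic with respect to a lattice $\Lambda$. Its restriction to a coordinate plane need not be periodic, so we tilt the plane. Let $T_0\in\R^{n\times2}$ be the inclusion of the first two coordinates. Let $T$ be a matrix close to $T_0$ whose columns are rational multiples of vectors in $\Lambda$. Such matrices are dense. Since $\Sigma$ is compact, and $g\le t/2$ and $|A|\ge3/2$ on it, the first $d$ rows of $XT$ form an element of $\Sigma_t$ for all $X\in\Sigma$.

By Fubini's theorem, for a.e.\ $z\in\R^n$ the periodic map $\psi(y):=\varphi(z+Ty)$ satisfies
\[
\xi T+\nabla\psi(y)=\big(\xi+\nabla\varphi(z+Ty)\big)T\in\Sigma\,T\qquad\text{for a.e. }y\in\R^2 .
\]
Theorem \ref{th:periodic} gives $|A(\xi T)|\ge1$, and we let $T\to T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\tilde G$ be the convolution of $G$ with an even nonnegative mollifier, chosen so that $|\tilde G-G|\le s/4$ on $\{|\xi|\le R+1\}$. As an average of translates of $G$, the function $\tilde G$ satisfies \eqref{eq:jensen}. Also $\tilde G(\xi)\ge|\xi|-R$. Consequently,
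\begin{equation}\label{eq:mollified}
G(\xi)=0\ \Longrightarrow\ \tilde G(\xi)\le\frac s4,
\qquad\qquad
\tilde G(\xi)\le\frac{3s}4\ \Longrightarrow\ G(\xi)\le s .
\end{equation}
Let $\Phi\in C^\infty(\R)$ be nondecreasing and unbounded, with $\Phi=0$ on $(-\infty,s/4]$ and $\Phi=1$ on $[s/2,3s/4]$. Then $\max\{\Phi,1\}$ is smooth too. Define
\[
f(\xi):=\begin{cases}
\Phi(\tilde G(\xi))&\text{if }|A(\xi)|\ge1,\\
\max\{\Phi(\tilde G(\xi)),1\}&\text{if }|A(\xi)|<1 .
\end{cases}
\]
If $1\le|A(\xi)|<3/2$, then $\xi\notin\Sigma$, so $G(\xi)>s$, and \eqref{eq:mollified} gives $\Phi(\tilde G(\xi))\ge1$. The two formulas therefore agree on this region, and $f$ is smooth. It is also coercive.

Let $\varphi$ be admissible and put $M:=\esssup f(\xi+\nabla\varphi)$. By \eqref{eq:jensen} for $\tilde G$ and the monotonicity and continuity of $\Phi$,
\[
\Phi(\tilde G(\xi))\le\esssup\Phi(\tilde G(\xi+\nabla\varphi))\le M .
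\]
If $M\ge1$, this gives $f(\xi)\le M$. If $M<1$, then $\xi+\nabla\varphi\in\Sigma$ a.e., by the definition of $f$ and \eqref{eq:mollified}. Proposition \ref{pr:slice} yields $|A(\xi)|\ge1$, and again $f(\xi)=\Phi(\tilde G(\xi))\le M$. Thus \eqref{eq:test} holds for all admissible maps.

On the other hand, $f(0)\ge1$, and the maps \eqref{eq:uj} satisfy $f(\nabla u_j)\equiv0$ by \eqref{eq:mollified}. This is \eqref{eq:failure}, and it excludes strong Morrey quasiconvexity at $\xi=0$. Part (\ref{it:per}) is proved. In part (\ref{it:dir}) we have $u_*=w$, so $u_1$ is $\Z^n$-periodic and violates \eqref{eq:test} at $\xi=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:integral}]
With the notation used for part (\ref{it:per}), set
\[
F(\xi):=\begin{cases}
\dfrac{G(\xi)}{s-G(\xi)}&\text{if }G(\xi)<s\text{ and }|A(\xi)|>1,\\[2mm]
+\infty&\text{otherwise}.
\end{cases}
\]
Since $|A|\ge3/2$ on $\Sigma$, we have $G=s$ on the boundary of the open set $\{F<\infty\}$. Hence $F$ is continuous.

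Let $\varphi\in W^{1,1}_{loc}$ be periodic, and suppose that $F(\xi+\nabla\varphi)$ has finite mean. Then $\xi+\nabla\varphi\in\Sigma$ a.e. So $\varphi$ is Lipschitz, and $|A(\xi)|\ge3/2$ by Proposition \ref{pr:slice}. By \eqref{eq:jensen}, $G(\xi)$ is at most the mean of $G(\xi+\nabla\varphi)$, which is less than $s$. The function $r\mapsto r/(s-r)$ is increasing and convex on $[0,s)$, so $F(\xi)$ is at most the mean of $F(\xi+\nabla\varphi)$.

Finally, the maps \eqref{eq:uj} converge weakly$^*$ to $0$ in $W^{1,\infty}(\Omega,\R^m)$ and satisfy $F(\nabla u_j)\equiv0$, while $F(0)=+\infty$.
\end{proof}

\end{document}
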